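\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\sq}{\mathsf{q}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
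\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}
\allowdisplaybreaks

\title{Spectral Theory for the \\ Tricomi Problem in General Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the growth rate of the eigenvalues of the Tricomi problem for $-y\p_x^2-\p_y^2$. For an arbitrary elliptic boundary arc of zero area, the number of eigenvalues of modulus at most $r$ lies between two positive multiples of $r$. The sum of their reciprocals obeys a Weyl law whose constant is the Riemannian area of the elliptic region divided by $4\pi$. In the second part, we prove that the root functions are complete in the whole mixed domain for the Lavrent'ev--Bitsadze operator, and for the Tricomi and Gellerstedt operators when the eigenvalue carries the weight $|y|^m$.
\end{abstract}

\setcounter{tocdepth}{2}
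\tableofcontents

\section{Introduction}

\subsection{Setup and Main Results for Tricomi}

The subject of this paper is the eigenvalue problem
\begin{subequations}\label{tricomi}
\begin{align}
&-y\p_x^2u-\p_y^2u=\lambda u, \qquad (x,y)\in\Omega,\\
&u|_{\sigma}=0,\\
&u|_{AC}=0.
\end{align}
\end{subequations}
Here $\sigma$ is a simple arc of planar measure zero which joins $A=(0,0)$ to $B=(1,0)$ and otherwise lies in $\{y>0\}$. Together with the open segment $AB$ it bounds the elliptic region $\Omega^+$. The hyperbolic region $\Omega^-\subset\{y<0\}$ is bounded by $AB$ and by two characteristics $AC$ and $BC$, and $\Omega=\Omega^+\cup AB\cup\Omega^-$. Other lengths of $AB$ reduce to this one by scaling.

No condition is imposed on $BC$. The problem is therefore not self-adjoint, and the usual variational and elliptic methods for producing eigenvalues do not apply. One eigenvalue has been obtained from the maximum principle.

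\begin{theorem}[Lupo--Payne, \cite{LP1}, Informal Statement]
If $\Omega$ is a normal Tricomi domain (in particular, $\sigma$ is perpendicular to $AB$ at $A$ and $B$), then \eqref{tricomi} has a positive eigenvalue of least modulus, with a nonnegative eigenfunction.
\end{theorem}

The account of the theory in \cite{Fav} leaves open whether there are further eigenvalues, and records their asymptotics as an open problem. We go past the principal eigenvalue in two ways.
\begin{itemize}
\item[1.] We find the exact order of growth of the counting function, with no regularity, convexity or angle condition on $\sigma$.
\item[2.] We prove an asymptotic formula for the eigenvalues, in which only the elliptic region appears.
\end{itemize}
Let $\lambda_j$ be the eigenvalues, repeated according to algebraic multiplicity, and let $N(r):=\#\{j:|\lambda_j|\le r\}$. The notion of solution is fixed in Definition \ref{def:T}.

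\begin{theorem}\label{thm:tricomi}
Problem \eqref{tricomi} has infinitely many eigenvalues. There are $c,C>0$ such that $cr\le N(r)\le Cr$ for all large $r$, and
\begin{align}
\lim_{r\to\infty}\frac{1}{\log r}\sum_{|\lambda_j|\le r}\frac1{\lambda_j}=\frac1{4\pi}\int_{\Omega^+}\frac{\ud x\ud y}{\sqrt y}.
\end{align}
\end{theorem}

\subsection{Setup and Main Results for Gellerstedt and Lavrent'ev--Bitsadze}

We treat \eqref{tricomi} as a member of the family
\begin{align}\label{general}
Tu:=-\sgn(y)|y|^m\p_x^2u-\p_y^2u=\lambda|y|^nu,\qquad u|_{\sigma\cup AC}=0,
\end{align}
where $0\le n\le m<2n+2$. Thus $(m,n)=(1,0)$ is \eqref{tricomi}, and $(m,n)=(0,0)$ is the Lavrent'ev--Bitsadze problem. We define
\begin{align}
\beta:=\frac1{m+2}\in\Big(0,\frac12\Big],\qquad \rho:=\frac{m+2}{2n+4}\in\Big[\frac12,1\Big),\qquad W:=\frac1{4\pi}\int_{\Omega^+}y^{n-\frac m2}\ud x\ud y<\infty.
\end{align}
With $Y:=2\beta|y|^{1/(2\beta)}$, the hyperbolic region is $\Omega^-=\{y<0,\ Y<x<1-Y\}$.

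We work in $\cH:=L^2(\Omega,|y|^n\ud x\ud y)=\cH^+\oplus\cH^-$, with inner product $\langle\cdot,\cdot\rangle$ and norm $\|\cdot\|$. Superscripts $\pm$ denote restriction to $\Omega^\pm$. Let $\cC$ be the space of smooth functions on $\{y\ge0\}$ with compact support in $\Omega^+\cup AB$. Let $\cV$ be its completion for the energy $\cE(v,v)$, where
\begin{align}
\cE(v,w):=\int_{\Omega^+}y^mv_x\overline{w_x}+v_y\overline{w_y}.
\end{align}
By Poincar\'e's inequality in $y$, there is an embedding $\iota:\cV\to\cH^+$. Each $v\in\cV$ has a trace $\tau_v\in L^2(0,1)$ on $AB$; see \eqref{trace}. A \textit{test function} is a pair $\varphi=(\varphi^+,\varphi^-)\in\cC\times C^2(\overline{\Omega^-})$ whose components agree on $AB$, such that $\varphi^-$ vanishes near $\overline{BC}$ and $|y|^{-n}T\varphi^-$ is bounded.

\begin{definition}\label{def:T}
Let $u,f\in\cH$. We write $\bT u=f$ if $u^+\in\cV$ and, for every test function,
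\begin{align}\label{weak}
\cE(u^+,\varphi^+)+\int_{\Omega^-}u\,\overline{T\varphi^-}+\int_0^1\tau_{u^+}\overline{\p_y\varphi^-(x,0)}\ud x=\langle f,\varphi\rangle .
\end{align}
The eigenvalues and root functions of \eqref{general} are those of $\bT$.
\end{definition}

Identity \eqref{weak} is Green's formula. It holds for smooth $u$ vanishing near $\sigma\cup AC$, and hence for the generalized solutions of \cite{LP1,LP2}, which are limits of such functions. We show below that $\bT$ is invertible. So, on the domains treated in those papers, $\bT^{-1}$ is the solution operator studied there.

Theorem \ref{thm:tricomi} is a special case of the following.

\begin{theorem}[Counting]\label{thm:count}
Let $0\le n\le m<2n+2$. The spectrum of $\bT$ consists of isolated eigenvalues of finite algebraic multiplicity, and it avoids a closed sector around $(-\infty,0]$. There are $c,C>0$ such that, as $r\to\infty$,
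\begin{subequations}
\begin{align}
&cr\le N(r)\le Cr,\label{count:a}\\
&\sum_j\frac1{(\lambda_j+r)^2}=\frac{W+o(1)}{r},\label{count:b}\\
&\sum_{|\lambda_j|\le r}\frac1{\lambda_j}=(W+o(1))\log r.\label{count:c}
\end{align}
\end{subequations}
\end{theorem}

\begin{theorem}[Completeness]\label{thm:complete}
Let $n=m\ge0$. Then $\re\lambda_j\ge0$ for all $j$, and the root functions of \eqref{general} span a dense subspace of $L^2(\Omega,|y|^m\ud x\ud y)$.
\end{theorem}

In particular, the root functions of $-\sgn(y)\p_x^2-\p_y^2$ are complete in $L^2(\Omega)$. Two questions are not answered here. We do not prove that $N(r)/r$ has a limit, although \eqref{count:c} gives $\limsup N(r)/r\ge W$. We also do not prove completeness when $n<m$. For the Tricomi operator, Theorem \ref{thm:complete} thus concerns $Tu=\lambda|y|u$ and not \eqref{tricomi}.

\subsection{Related Literature}

The boundary value problem, and the idea of reducing it to the segment $AB$, are due to Tricomi, \cite{Tri}. We discuss only its spectral theory.

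Kal'menov, \cite{Kal}, proved the existence of an eigenvalue for the Lavrent'ev--Bitsadze operator. For the Tricomi operator this was announced by Gaidai, \cite{Gai}, and proved by Lupo and Payne, \cite{LP1}, who also obtained bounds for the real spectrum in \cite{LP2}. Kal'menov and Suragan, \cite{KS}, give conditions under which the spectrum of a regular boundary value problem is either empty or infinite. Such an alternative carries no rate, and we do not use it.

In the opposite direction, Moiseev, \cite{Moi1}, showed that \eqref{tricomi} has no classical eigenfunctions for $2\pi/3\le\arg\lambda\le4\pi/3$. Sabitova, \cite{Sab}, found eigenvalue-free regions for an equation with two spectral parameters, which includes \eqref{general} with $n=m$.

There is a separate literature on the problem $Tu=\lambda\sgn(y)|y|^mu$, whose weight changes sign. Its variables separate in special domains; see Ponomarev, \cite{Pon}, and Moiseev--Mogimi, \cite{MM}. That separation is not available for \eqref{general}. Three short notes also address root functions: \cite{Moi2} (completeness) and \cite{Ant} (incompleteness) for the Lavrent'ev--Bitsadze equation, and \cite{BK} (a test for completeness). We have not been able to consult their texts. We understand the first two to concern the sign-changing weight, and any claim of novelty for the case $m=0$ of Theorem \ref{thm:complete} is subject to this reservation.

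Several of our tools come from other non-self-adjoint problems. Counting by determinants and Jensen's formula is standard for resonances since Melrose, \cite{Mel}. Lower bounds drawn from the asymptotics of a trace were used by S\'a Barreto, \cite{SaB}, for resonances and by Robbiano, \cite{Rob}, for transmission eigenvalues. Proving completeness by the Phragm\'en--Lindel\"of principle is the method of Keldysh, \cite{Kel}.

\subsection{Overview of Strategy for Theorems \ref{thm:count} and \ref{thm:complete}}

\paragraph{\textsc{The Pencil}} In $\Omega^-$ we regard $x$ as time. The condition on $AC$ then expresses causality, and the hyperbolic region can be replaced by a Volterra operator $\cM(\lambda)$ on $AB$. The eigenvalues are the points at which
\begin{align}
\cA(\lambda)=\cE-\lambda\cJ+\cM(\lambda),\qquad \cJ:=\iota^*\iota,
\end{align}
is not invertible on $\cV$. On the negative axis $\re\cM\ge0$, and $\cM$ is of lower order in the trace formula. This gives \eqref{count:b}. The lower bound on $N(r)$ follows once the upper bound is known with the sharp power of $r$.

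\paragraph{\textsc{Exponential Growth}} For \eqref{tricomi} and $|\lambda|\sim r$, the operator $\cM(\lambda)$ has a mode which grows like $e^{cr^{3/4}x}$. A direct estimate of the determinant therefore loses a power of $r$. We conjugate the whole pencil by $e^{\gamma x}$ with $\gamma\sim\sqrt r$, which the elliptic region tolerates. Only $O(\sqrt r)$ growing modes survive. Their rates are $O(r^{3/4}j^{-1/2})$, and these add up to $O(r)$.

\paragraph{\textsc{The Critical Angle}} When $n=m$, the determinant has order one, and the resolvent is controlled in exactly a half-plane. This is the borderline case for Keldysh's method, because a factor $e^{a\lambda}$ is not excluded. At an angle $\delta$ beyond the imaginary axis, such a factor has size $e^{a\delta r}$. We show that only $O(\delta\sqrt r)$ singular values are large there, each of size $e^{O(\delta\sqrt r)}$. The total loss $e^{O(\delta^2r)}$ forces $a=0$. What remains is a function of order $\frac12$, which we eliminate by unique continuation in an auxiliary variable.

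\section{Results on the Hyperbolic Region}

Throughout, $r\ge1$ and $k:=\sqrt r$. Constants depend only on $m,n,\Omega$ unless indicated. Functions are extended by zero, and a hat denotes the Fourier transform in $x$. We write $\cV_r$ for $\cV$ with the norm $\|v\|_r^2:=\cE(v,v)+r\|v\|^2$. Sesquilinear forms on $\cV$ are identified with operators from $\cV_r$ to its antidual $\cV_r'$, and their norms and singular values are taken in this sense.

Let $c_m>0$ be the minimum of $\int_0^\infty|\phi'|^2+s^m|\phi|^2$ subject to $\phi(0)=1$. By scaling,
\begin{align}\label{sharptrace}
\int_0^\infty|\phi'|^2+\xi^2s^m|\phi|^2\ud s\ge c_m|\xi|^{2\beta}|\phi(0)|^2 .
\end{align}
We apply this inequality, and its analogue with $rs^n$ in place of $\xi^2s^m$, to $\hat v(\xi,\cdot)$. Since $2\beta\rho=1/(n+2)$, we obtain
\begin{align}\label{trace}
\int_\R w_r(\xi)|\hat\tau_v(\xi)|^2\ud\xi\le C\|v\|_r^2,\qquad w_r(\xi):=(|\xi|+r^\rho)^{2\beta}.
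\end{align}

\subsection{The Weyl Function}

Put $s=-y$. Let $\mathcal{W}$ be the space of $\phi$ on $(0,\infty)$ with $\int|\phi'|^2+s^m|\phi|^2<\infty$. As $n\le m$, it embeds in $L^2(s^n\ud s)$, whose norm we denote by $|\cdot|_n$. The restriction of this form to $\phi(0)=0$ defines a self-adjoint operator $L_D$ in $L^2(s^n\ud s)$. Its spectrum $\Sigma$ is a closed subset of $(0,\infty)$. For $z\notin\Sigma$, let $\Phi_z\in\mathcal W$ solve $-\Phi''+s^m\Phi=zs^n\Phi$ with $\Phi(0)=1$, and set
\begin{align}\label{mdef}
\fm(z):=-\Phi_z'(0)=\int_0^\infty|\Phi_z'|^2+(s^m-zs^n)|\Phi_z|^2\ud s .
\end{align}

\begin{lemma}\label{lem:weyl}
With $t=1+|z|$, we have
\begin{align}\label{mbound}
|\fm(z)|\le Ct^{\frac1{n+2}}\Big(1+\frac{t}{\dist(z,\Sigma)}\Big).
\end{align}
If $n=m$, then $\fm(z)=c_m(1-z)^\beta$. If $n<m$, then $\Sigma=\{a_1<a_2<\cdots\}$ with $a_j^\rho\ge cj^{2\rho-1}$, and $\fm$ is meromorphic with simple poles and residues $O(a_j^2)$.
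\end{lemma}
\begin{proof}
The function $\Phi_{-t}$ minimizes the integral in \eqref{mdef} at $z=-t$. Comparison with a cutoff at scale $t^{-1/(n+2)}$ gives $t|\Phi_{-t}|_n^2\le\fm(-t)\le Ct^{1/(n+2)}$. Moreover $\Phi_z=\Phi_{-t}+(z+t)(L_D-z)^{-1}\Phi_{-t}$, so that
\begin{align*}
\fm(z)=\fm(-t)-(z+t)|\Phi_{-t}|_n^2-(z+t)^2\big\langle(L_D-z)^{-1}\Phi_{-t},\Phi_{-t}\big\rangle_{L^2(s^n)}.
\end{align*}
This gives \eqref{mbound} and the statement on poles. The formula for $n=m$ follows by scaling.

For $n<m$ the embedding of $\mathcal W$ is compact. The $j$-th eigenfunction has $j-1$ positive zeros, all below $s_j=a_j^{1/(m-n)}$. By Sturm comparison they are at least $\pi(a_js_j^n)^{-1/2}$ apart. Hence $j\le Cs_j(a_js_j^n)^{1/2}=Ca_j^{\rho/(2\rho-1)}$.
\end{proof}

For $\re p>0$ we define
\begin{align}
M(p,\lambda):=p^{2\beta}\fm(\lambda p^{-1/\rho}).
\end{align}
Since $\fm$ is holomorphic near $0$, there is $C_1$ such that
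\begin{align}\label{high}
|M(p,\lambda)-c_mp^{2\beta}|\le Cr|p|^{2\beta-1/\rho}\qquad\text{for }|\lambda|\le20r,\quad|p|\ge C_1r^\rho .
\end{align}
When $n=m$, we use the continuation
\begin{align}\label{factor}
M(p,\lambda)=c_m(p-\kappa)^\beta(p+\kappa)^\beta,\qquad\kappa=\sqrt\lambda,\quad\re\kappa\ge0,
\end{align}
with principal branches, so that the cuts run horizontally to the left from $\pm\kappa$.

\subsection{The Solution Operators}

The Laplace transform in $x$ turns $T-\lambda|y|^n$ into $-\p_s^2+p^2s^m-\lambda s^n$. Denote its form on $\mathcal W$ by $b$, and let $[\phi]_p^2:=\int|\phi'|^2+|p|^2s^m|\phi|^2$. By scaling and direct computation,
\begin{align}\label{odeest}
|\phi|_n^2\le C|p|^{-1/\rho}[\phi]_p^2,\qquad \re\big(\bar p\,b(\phi,\phi)\big)=(\re p)[\phi]_p^2-\re(\bar p\lambda)|\phi|_n^2 .
\end{align}
Since $\rho<1$, the last expression is at least $\frac12(\re p)[\phi]_p^2$ in each of the two regions
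\begin{align}\label{regions}
\re p\ge C_*(1+|\lambda|)^\rho,\qquad\text{or}\qquad\re p>0,\ \lambda\le0,
\end{align}
provided $C_*$ is large. There the Lax--Milgram lemma gives a unique null solution $\phi=\phi(s;p,\lambda)\in\mathcal W$ with $\phi(0)=1$. It also gives a unique solution $\psi\in\mathcal W$ with source $s^nh$ and $\psi(0)=0$. Both are holomorphic in the parameters. By scaling for $p>0$, and then by continuation,
\begin{align}\label{phiM}
-\phi'(0)=b(\phi,\phi)=M(p,\lambda),\qquad\psi'(0)=\int_0^\infty s^nh\phi\ud s.
\end{align}
If in addition $\re p\ge1$, then \eqref{odeest} and $|p|^{1-1/\rho}\le1$ yield
\begin{align}\label{phipsi}
|\phi|_n^2\le C|M(p,\lambda)|,\qquad|\psi|_n\le C|h|_n .
\end{align}

\begin{lemma}\label{lem:sign}
For $\re p>0$ and $\lambda\le0$, we have $\re M\ge0$ and $|M|\le C(|p|+|\lambda|^\rho)^{2\beta}$.
\end{lemma}
\begin{proof}
The bound follows from \eqref{factor} if $n=m$. If $n<m$, it follows from \eqref{mbound}, because $\rho>\frac12$ keeps $\lambda p^{-1/\rho}$ outside a fixed sector around $\R_+$.

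By conjugation, assume $\alpha=\arg p\in[0,\pi/2)$. By \eqref{mdef}, $\fm(\lambda p^{-1/\rho})$ is a positive number plus a nonnegative multiple of $p^{-1/\rho}$. So its argument lies in $[-\alpha/\rho,0]$, and $\arg M\in(-\pi,\pi/2]$. By \eqref{phiM}, $\im M=\im(p^2)\int s^m|\phi|^2\ge0$. Hence $\arg M\in[0,\pi/2]$.
\end{proof}

Let a tilde denote the Laplace transform in $x$. For $v\in\cC$ and $f\in C_c^\infty(\Omega^-)$, we invert on a vertical line in \eqref{regions} to define
\begin{align}
\widetilde{Ev}=\tilde\tau_v\phi,\qquad\widetilde{Gf}=\psi\ \ (\text{with }h=\tilde f),\qquad\widetilde{Sf}=\int_0^\infty s^n\tilde f\phi\ud s,\qquad\widetilde{\cM v}=M\tilde\tau_v .
\end{align}
We restrict $Ev$ and $Gf$ to $\Omega^-$. We regard $Sf$ and $\cM v$ as elements of $\cV'$ by pairing them with traces on $AB$. Cauchy's theorem shows that the choice of line is immaterial.

\begin{lemma}\label{lem:ops}
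The operators $E(\lambda):\cV\to\cH^-$, $G(\lambda):\cH^-\to\cH^-$, $S(\lambda):\cH^-\to\cV'$ and $\cM(\lambda):\cV\to\cV'$ are bounded and entire in $\lambda$, with norms at most $Ce^{C|\lambda|^\rho}$. For $\lambda\le0$ they grow at most polynomially, and $\|G(\lambda)\|\le C$.

For $v\in\cC$ and $f\in C_c^\infty(\Omega^-)$, the function $U=Ev+Gf$ belongs to $C^2(\overline{\Omega^-})$, vanishes near $\overline{AC}$, and satisfies
\begin{align}
TU=|y|^n(\lambda U+f),\qquad U|_{AB}=\tau_v,\qquad\p_yU|_{AB}=\cM v-Sf .
\end{align}
\end{lemma}
\begin{proof}
The bounds follow from Plancherel's theorem, \eqref{trace}, \eqref{high}, \eqref{phipsi} and Lemma \ref{lem:sign}. We use the line $\re p=C_*(1+|\lambda|)^\rho$ in general, and $\re p=1$ for $\lambda\le0$.

For smooth data, the transforms decay faster than any power of $p$. This gives the regularity, and the identities follow from \eqref{phiM}. Suppose the data are supported in $\{x\ge Y+\eps\}$. Moving the line to $+\infty$ shows that $U=0$ for $x\le\eps$. If $\eps<x<Y+\eps$, the backward characteristic triangle from $(x,y)$ to the line $\{x=\eps\}$ stays in $\{y<0\}$ and misses the source. The equation is strictly hyperbolic on it, so $U(x,y)=0$.
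\end{proof}

\section{The Tricomi Problem as a Pencil on $\Omega^+$}

\subsection{Reduction to the Elliptic Region}

Recall that $\cA(\lambda)=\cE-\lambda\cJ+\cM(\lambda)$, where $\cJ(v,w)=\langle v,w\rangle$.

\begin{proposition}\label{prop:reduce}
Let $f\in\cH$ and $u=(v,u^-)\in\cV\times\cH^-$. Then $(\bT-\lambda)u=f$ if and only if
\begin{align}\label{reduced}
u^-=E(\lambda)v+G(\lambda)f^-,\qquad\cA(\lambda)v=\iota^*f^++S(\lambda)f^- .
\end{align}
\end{proposition}
\begin{proof}
Let $U=Ev+Gf^-$. For every test function we have
\begin{align}\label{green}
\int_{\Omega^-}U\,\overline{T\varphi^-}+\int_0^1\tau_v\overline{\p_y\varphi^-}\ud x=\langle\lambda U+f^-,\varphi^-\rangle+(\cM v-Sf^-)(\varphi^+).
\end{align}
For smooth data this is Green's formula and Lemma \ref{lem:ops}, and it extends by density. Thus \eqref{reduced} implies $(\bT-\lambda)u=f$.

Conversely, suppose $(\bT-\lambda)u=f$, and let $g\in C_c^\infty(\Omega^-)$. By Lemma \ref{lem:ops} and the reflection $x\mapsto1-x$, there is a test function with $\varphi^+=0$ and $(T-\bar\lambda|y|^n)\varphi^-=|y|^ng$. Comparing \eqref{weak} with \eqref{green} gives $\langle u^--U,g\rangle=0$, so $u^-=U$. Every $\varphi^+\in\cC$ extends to a test function, by taking $\varphi^-=\varphi^+(x,0)\chi(y)$ with a narrow cutoff $\chi$ equal to $1$ near $0$. The second equation in \eqref{reduced} follows.
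\end{proof}

Whenever $\cA(\lambda)$ is invertible, \eqref{reduced} gives the resolvent $R(\lambda)=(\bT-\lambda)^{-1}$. It also identifies the adjoint. Indeed, transposing a convolution in $x$ amounts to conjugating it by the reflection $x\mapsto1-x$. In the variable $s$, the Green's function defining $\psi$ is symmetric, and $E$ and $S$ have the same kernel $\phi$. Since $T$ is real, we conclude that
\begin{align}\label{adjoint}
R(\bar\lambda)^*\text{ is the resolvent for the mirror image of }\Omega,\text{ conjugated by }x\mapsto1-x .
\end{align}

\subsection{Exponential Weights}

For a form $F$ and $\gamma\ge0$, let $F_\gamma(v,w):=F(e^{\gamma x}v,e^{-\gamma x}w)$. Multiplication by $e^{\pm\gamma x}$ has norm at most $Ce^{C\gamma}$ on $\cV_r$. For two forms, $F_\gamma(F'_\gamma)^{-1}$ is similar to $F(F')^{-1}$, so the weight does not change traces or determinants. We have $\cJ_\gamma=\cJ$ and
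\begin{align}\label{Egamma}
\re\cE_\gamma(v,v)=\cE(v,v)-\gamma^2\int_{\Omega^+}y^m|v|^2 .
\end{align}
Introduce the rank-one forms
\begin{align}
\Pi_q(v,w):=\int_0^1e^{-qx}\tau_v\ud x\int_0^1e^{qx}\overline{\tau_w}\ud x,\qquad\|\Pi_q\|\le Ce^{|\re q|}.
\end{align}
On $\cC\times\cC$ they are entire in $q$ and decay rapidly in vertical strips. We have
\begin{align}\label{contour}
\cM_\gamma(\lambda)=\frac1{2\pi i}\int_\Gamma M(p,\lambda)\,\Pi_{p-\gamma}\ud p
\end{align}
for any upward contour $\Gamma$ which is vertical near infinity and passes to the right of the singularities of $M$. Any part of $\Gamma$ on the line $p=\gamma+i\xi$ contributes a Fourier multiplier acting on traces, because $\Pi_{i\xi}(v,w)=\hat\tau_v(\xi)\overline{\hat\tau_w(\xi)}$.

By Lemma \ref{lem:sign}, $\re\cM_\gamma(\lambda)\ge0$ for $\lambda\le0$ and $\gamma>0$, and by continuity for $\gamma=0$. Hence $\cA(\lambda)$ is coercive for $\lambda\le0$. Fix $\eps_0\in(0,1)$ with $8\eps_0^2y^{m-n}\le1$ on $\Omega^+$. Then \eqref{Egamma} gives
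\begin{align}\label{coercive}
\re\cA_\gamma(-r)(v,v)\ge\tfrac12\|v\|_r^2,\qquad0\le\gamma\le2\eps_0k .
\end{align}

\subsection{Singular Values}

For a compact operator $F$ with singular values $s_j(F)$, put $\sL(F):=\sum_j\log(1+s_j(F))$. We write $\|\cdot\|_{S_p}$ for Schatten norms. Clearly $\sL(F)\le\|F\|_{S_1}\le e^{\sL(F)}$ and $\sL(aF)\le a\sL(F)$ for $a\ge1$. We use the following classical inequalities for trace class operators; see \cite{GK,Sim}:
\begin{align}\label{detineq}
\sL(F+F')\le\sL(F)+\sL(F'),\qquad|\det(I+F)|\max\big\{1,\|(I+F)^{-1}\|\big\}\le e^{\sL(F)}.
\end{align}
Define $\varpi_r(\xi):=w_r(\xi)(1+|\xi|/r^\rho)^{-1/\rho}$.

\begin{lemma}\label{lem:mult}
If $|g|\le\Lambda\varpi_r$ on $\R$, then $F=\int_\R g(\xi)\Pi_{i\xi}\ud\xi$ satisfies $\|F\|\le C\Lambda$ and $\|F\|_{S_1}\le C\Lambda r^\rho$.
\end{lemma}
\begin{proof}
The first bound is \eqref{trace}. Choose $\chi\in C_c^\infty(-\pi,\pi)$ equal to $1$ on $[0,1]$. For $\tau$ supported in $[0,1]$, we have $2\pi\hat\tau=\hat\tau*\hat\chi=\sum_{l\in\mathbb Z}\hat\tau(l)\hat\chi(\cdot-l)$. Both weights $\omega\in\{w_r,\varpi_r\}$ satisfy $\omega(\xi)\le C\omega(\xi')(1+|\xi-\xi'|)^3$, uniformly in $r$. Therefore $\int\omega|\hat\tau|^2$ is comparable to $\sum_l\omega(l)|\hat\tau(l)|^2$.

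On the subspace where $\hat\tau_v(l)=0$ for $|l|\le j$, we deduce $\int\varpi_r|\hat\tau_v|^2\le C(1+j/r^\rho)^{-1/\rho}\|v\|_r^2$. Hence $s_{4j+3}(F)\le C\Lambda(1+j/r^\rho)^{-1/\rho}$, and we sum using $\rho<1$.
\end{proof}

\begin{lemma}\label{lem:arc}
Let $\Gamma'$ be a curve in $\{|q-i\xi_0|\le R,\ |\re q|\le h\}$, where $\xi_0\in\R$. Suppose $\int_{\Gamma'}|g||\mathrm dq|\le e^D$ with $D\ge1$. Then $F=\int_{\Gamma'}g(q)\Pi_q\ud q$ satisfies $\sL(F)\le C(R+D)(h+D)$.
\end{lemma}
\begin{proof}
All singular values are at most $Ce^{D+h}$. The kernel of $\Pi_q$ is $e^{i\xi_0(x-x')}e^{(q-i\xi_0)(x-x')}$. Replace the second factor by its Taylor polynomial of degree $j-1$. The resulting approximation of $F$ has rank at most $j$, so
\begin{align*}
s_{j+1}(F)\le Ce^{D+R}R^j/j!\le Ce^{D+R-j}\qquad\text{for }j\ge8R .
\end{align*}
We use the first bound for $j\le8R+D+1$ and the second for the remaining terms.
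\end{proof}

Let $\cV^0\subset\cV$ be the closure of $C_c^\infty(\Omega^+)$. Let $R_D$ and $R_N$ be the resolvents at $-r$ of the self-adjoint operators in $\cH^+$ defined by $\cE$ on $\cV^0$ and on $\cV$, respectively.

\begin{lemma}\label{lem:ref}
The embedding $\iota$ is compact, and $r\tr R_D^2\to W$, $r\tr R_N^2\to W$ as $r\to\infty$. In particular, $\|\cJ\|_{S_2}^2=\tr R_N^2\le C/r$.
\end{lemma}
\begin{proof}
It suffices to show that both counting functions $N_D(t)\le N_N(t)$ are $(W+o(1))t$. Weyl's law on compact subdomains of $\Omega^+$ gives $\liminf N_D(t)/t\ge W$.

For the upper bound we use Neumann bracketing. Cover $\overline{\Omega^+}\cap\{y\ge\eps\}$ by small squares in $\{y\ge\eps\}$. Since $\sigma$ has measure zero, these contribute at most $(W+\eps+o(1))t$. The rest of $\Omega^+$ lies in a strip $(-L,L)\times(0,\eps)$, with Dirichlet conditions at $x=\pm L$. We cut it into dyadic layers $y\sim h$, down to $h\sim h_0:=t^{-1/(n+2)}$. By separation of variables, such a layer contributes at most
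\begin{align*}
C\sqrt{th^{n-m}}\,\big(1+\sqrt{th^{n+2}}\big)\le Cth^{n+1-m/2}.
\end{align*}
These add up to $Ct\eps^{n+1-m/2}$. In the bottom layer, we rescale $y$ by $h_0$. Each tangential frequency $\xi$ contributes $O(1)$ eigenvalues, and none once $\xi^2h_0^{m+2}\ge C$. So this layer contributes $O(t^\rho)$. We let $t\to\infty$ and then $\eps\to0$.
\end{proof}

\section{Derivation of Determinant Bounds}

\subsubsection*{Bounds near the Negative Axis}

\begin{lemma}\label{lem:near}
There is $\eps_1>0$ such that for $\gamma=\eps_0k$ and $|\lambda+r|\le\eps_1r$,
\begin{align}
\|\cM_\gamma(\lambda)-\cM_\gamma(-r)\|\le C|\lambda+r|/r,\qquad\|\cM_\gamma(\lambda)-\cM_\gamma(-r)\|_{S_1}\le Cr^\rho,
\end{align}
and $\cA(\lambda)$ is invertible.
\end{lemma}
\begin{proof}
For small $\eps_1$, the function $M(\cdot,\lambda)$ is holomorphic in $\re p\ge\gamma$ and bounded by $Cw_r(\xi)$ on $p=\gamma+i\xi$. For $n<m$ this holds as in Lemma \ref{lem:sign}. For $n=m$ it follows from \eqref{factor} and $\re\kappa\le\eps_1k<\gamma$. Together with \eqref{high}, this gives $|M(p,\lambda)-M(p,-r)|\le C\varpi_r(\xi)$. The Schwarz lemma in $\lambda$ supplies the factor $|\lambda+r|/r$, and Lemma \ref{lem:mult} gives both bounds. After decreasing $\eps_1$, invertibility follows from \eqref{coercive} and $\|\cJ\|\le1/r$.
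\end{proof}

\subsubsection*{Bounds in the Whole Plane}

\begin{lemma}\label{lem:global}
For large $r$ and each $|\lambda|\le20r$, there is $\gamma\in[\eps_0k,2\eps_0k]$ such that
\begin{align}
\sL\big(\cM_\gamma(\lambda)-\cM_\gamma(-r)\big)\le Cr .
\end{align}
\end{lemma}
\begin{proof}
Let $R_0=C_1r^\rho$, with $C_1\ge4$ as in \eqref{high}. We apply \eqref{contour} to $M(p,\lambda)-M(p,-r)$. The contour consists of the half-lines $\{\re p=\gamma,\ |p|\ge R_0\}$ and the arc $\{|p|=R_0,\ \re p\ge\gamma\}$. By \eqref{high} and Lemma \ref{lem:mult}, the half-lines contribute $O(r^\rho)$ to $\sL$.

\vspace{1mm}
\noindent\textit{Step 1: The case $n=m$.} Here $R_0=C_1k$. For any admissible $\gamma$, Lemma \ref{lem:arc} bounds the contribution of the arc by $C(k+\log r)^2\le Cr$.

\vspace{1mm}
\noindent\textit{Step 2: The poles for $n<m$.} The function $M(\cdot,-r)$ has no poles in $\re p>0$. Since $p^{1/\rho}$ is injective there, $M(\cdot,\lambda)$ has at most one pole $p_j$ for each $j$, given by $p_j^{1/\rho}=\lambda/a_j$. By Lemma \ref{lem:weyl},
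\begin{align}\label{poles}
|p_j|\le Cr^\rho j^{1-2\rho}.
\end{align}
So only indices $j\le Ck$ can have $|p_j|\ge\eps_0k/2$. We may therefore choose $\gamma\in[\eps_0k,2\eps_0k]$ with $|\re p_j-\gamma|\ge c$ for all $j$.

On the segment $\{\re p=\gamma,\ |p|\le R_0\}$, the point $z=\lambda p^{-1/\rho}$ satisfies $|z|\le Cr$ and $\dist(z,\Sigma)\ge r^{-2}$. Indeed, $|z-a_j|<r^{-2}$ would place a pole within $C|p|r^{-2}=o(1)$ of $p$. By Lemma \ref{lem:weyl}, the integrand on this segment and the residues to its right are all $O(r^C)$.

\vspace{1mm}
\noindent\textit{Step 3: Summation for $n<m$.} We move the arc onto the segment. By Lemma \ref{lem:arc} with $h=0$, the segment contributes $O(r^\rho\log r)$. Each pole crossed contributes a rank-one form of norm $O(r^Ce^{|p_j|})$. By \eqref{detineq} and \eqref{poles}, the poles contribute in total at most
\begin{align*}
C\sum_{j\le Ck}\big(\log r+r^\rho j^{1-2\rho}\big)\le Ck\log r+Cr^\rho k^{2-2\rho}\le Cr. &\qedhere
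\end{align*}
\end{proof}

\subsubsection*{The Determinant}

Lemma \ref{lem:global} shows that $\cM(\lambda)-\cM(0)$ is locally bounded, and hence entire, in trace norm. Write $\cA(\lambda)\cA(-r)^{-1}=I+X_1+X_2$, where
\begin{align}
X_1:=-(\lambda+r)\cJ\cA(-r)^{-1}\in S_2,\qquad X_2:=\big(\cM(\lambda)-\cM(-r)\big)\cA(-r)^{-1}\in S_1 .
\end{align}
We define the entire function
\begin{align}\label{dr}
d_r(\lambda):=\det\big[(I+X_1+X_2)e^{-X_1}\big]={\det}_2(I+X_1+X_2)\,e^{\tr X_2},\qquad d_r(-r)=1 .
\end{align}

\begin{proposition}\label{prop:det}
The resolvent $R(\lambda)$ is meromorphic with principal parts of finite rank. The zeros of $d_r$ are the eigenvalues of $\bT$, with their algebraic multiplicities. For large $r$,
\begin{align}\label{detbound}
|d_r(\lambda)|\max\big\{1,\|\cA(\lambda)^{-1}\|\big\}\le e^{Cr},\qquad|\lambda|\le20r .
\end{align}
\end{proposition}
\begin{proof}
The first claim follows from \eqref{reduced} and the analytic Fredholm theorem.

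For the second, fix $\lambda_0$ and work with polynomials in $\lambda$ modulo $(\lambda-\lambda_0)^l$. The solutions of $(\bT-\lambda)u(\lambda)\equiv0$ form a space isomorphic to $\ker(\bT-\lambda_0)^l$, through their top coefficient. By Proposition \ref{prop:reduce} and \eqref{green}, the map $u\mapsto u^+$ is a bijection from this space onto the solutions of $\cA(\lambda)v(\lambda)\equiv0$. Its inverse is $v\mapsto(v,E(\lambda)v)$. For large $l$, the dimension of the latter space is the order of $d_r$ at $\lambda_0$, by the local Smith form of a holomorphic Fredholm family, \cite{GS}.

To prove \eqref{detbound}, conjugate with the $\gamma$ of Lemma \ref{lem:global}. By \eqref{coercive} and Lemma \ref{lem:ref}, the conjugated operators satisfy $\|X_1\|\le C$, $\|X_1\|_{S_2}^2\le Cr$ and $\sL(X_2)\le Cr$. The operator in \eqref{dr} is $I+Z$, where
\begin{align*}
Z=\big[(I+X_1)e^{-X_1}-I\big]+X_2e^{-X_1},\qquad\sL(Z)\le C\|X_1\|_{S_2}^2+C\sL(X_2)\le Cr .
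\end{align*}
Now apply \eqref{detineq}. Removing the weight costs a factor $e^{Ck}$.
\end{proof}

\section{Proof of Main Results}

\subsection{Counting}

\begin{proof}[Proof of Theorem \ref{thm:count}]
The spectrum is discrete by Proposition \ref{prop:det}. It avoids $(-\infty,0]$ and the discs of Lemma \ref{lem:near}, and therefore a sector. In particular,
\begin{align}\label{sector}
|\lambda_j+r|\ge c(|\lambda_j|+r).
\end{align}

\noindent\textit{Step 1: The upper bound.} Apply Jensen's formula to $d_r$ on $|\lambda+r|\le16r$. By \eqref{detbound} and $d_r(-r)=1$, we get $N(r)\le Cr$.

\vspace{1mm}
\noindent\textit{Step 2: A trace formula.} Differentiating \eqref{dr} twice, with primes denoting $\p_\lambda$, gives
\begin{align}
\Theta(\lambda):=-(\log d_r)''(\lambda)=\tr\big[(\cA'\cA^{-1})^2-\cM''\cA^{-1}\big].
\end{align}
The right-hand side does not depend on $r$. We use the following consequence of the Borel--Carath\'eodory inequality, \cite[\S3.9, Lemma $\alpha$]{Tit}. If $|d/d(\lambda_0)|<e^\Psi$ on $|\lambda-\lambda_0|\le R$, where $\Psi>1$, then on $|\lambda-\lambda_0|\le R/4$,
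\begin{align*}
\Big|\frac{d'}{d}(\lambda)-\sum\frac1{\lambda-\lambda_j}\Big|\le\frac{C\Psi}{R},
\end{align*}
where the sum runs over the zeros with $|\lambda_j-\lambda_0|\le R/2$. For $d=d_r$, $\lambda_0=-r$ and $R=16r$, this difference is holomorphic and $O(1)$. Its derivative at a fixed $\lambda$ is thus $O(1/r)$. Letting $r\to\infty$, we obtain
\begin{align}
\Theta(\lambda)=\sum_j(\lambda-\lambda_j)^{-2}.
\end{align}

\noindent\textit{Step 3: Asymptotics of the trace.} By Lemma \ref{lem:near} and Cauchy's estimates, at $\lambda=-r$ and with $\gamma=\eps_0k$,
\begin{align*}
\|\cM_\gamma'\|\le Cr^{-1},\qquad\|\cM_\gamma'\|_{S_1}\le Cr^{\rho-1},\qquad\|\cM_\gamma''\|_{S_1}\le Cr^{\rho-2}.
\end{align*}
Since $\cA'=-\cJ+\cM'$, it follows that $\Theta(-r)=\tr P^2+O(r^{\rho-2})$, where $P:=\iota\cA(-r)^{-1}\iota^*$.

Split $\cV_r=\cV^0\oplus\cV^1$ orthogonally, and let $\iota_1$ be the restriction of $\iota$ to $\cV^1$. The form $\cM$ vanishes when either argument is in $\cV^0$. Hence $\cA(-r)=I\oplus A_1$ with $\re A_1\ge I$, and
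\begin{align*}
P=R_D+\iota_1A_1^{-1}\iota_1^*,\qquad R_N=R_D+\iota_1\iota_1^*.
\end{align*}
By H\"older's inequality, $\tr(R_D\iota_1\iota_1^*)\ge0$, and Lemma \ref{lem:ref},
\begin{align*}
\|P-R_D\|_{S_2}^2\le\|\iota_1\|_{S_4}^4=\|\iota_1\iota_1^*\|_{S_2}^2\le\tr R_N^2-\tr R_D^2=o(1/r).
\end{align*}
Therefore $\tr P^2=(W+o(1))/r$, which proves \eqref{count:b}.

\vspace{1mm}
\noindent\textit{Step 4: The lower bound.} Let $\Lambda>1$. By \eqref{count:b}, \eqref{sector} and Step 1, for large $t$,
\begin{align*}
\frac W{2t}\le\sum_j\frac{C}{(|\lambda_j|+t)^2}\le\frac{CN(\Lambda t)}{t^2}+\frac{C}{\Lambda t},
\end{align*}
with $C$ independent of $\Lambda$. Fixing $\Lambda$ large gives $N(\Lambda t)\ge ct$, which completes \eqref{count:a}.

\vspace{1mm}
\noindent\textit{Step 5: The reciprocal sum.} Integrating \eqref{count:b} gives
\begin{align*}
\sum_j\Big(\frac1{\lambda_j}-\frac1{\lambda_j+r}\Big)=(W+o(1))\log r .
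\end{align*}
By \eqref{sector} and Step 1, the left-hand side is $\sum_{|\lambda_j|\le r}\lambda_j^{-1}+O(1)$. This proves \eqref{count:c}.
\end{proof}

\subsection{Completeness}

From now on $n=m$, so that $\rho=\frac12$. Theorem \ref{thm:complete} will be deduced from the following rigidity statement.

\begin{proposition}\label{prop:rigid}
Let $f\in\cH$. If $u(\lambda)=R(\lambda)f$ extends to an entire function, then $f=0$.
\end{proposition}

Two lemmas prepare its proof. The first is a coercivity estimate which reaches the imaginary axis. The second uses it to lower the order of $u$ from $1$ to $\frac12$. We write $\sq(\zeta):=\re\zeta-\im\zeta$.

\begin{lemma}\label{lem:half}
Let $|\lambda|,|\mu|\le2r$, with $\re\mu\le0\le\im\mu$, and put $\gamma=\re\sqrt\mu$. Suppose that $\theta:=|\re\mu|+\sq(\mu-\lambda)>0$. Then $\cB:=\cE-\lambda\cJ+\cM(\mu)$ is invertible, and $\|\cB_\gamma^{-1}\|\le C(1+r/\theta)$.
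\end{lemma}

\begin{lemma}\label{lem:order}
Under the hypothesis of Proposition \ref{prop:rigid}, the function $v(\lambda):=u(\lambda)^+$ satisfies $\|v(\lambda)\|_1\le Ce^{C|\lambda|^{1/2}}$ on $\C$, where $C$ may depend on $f$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:half}]
Write $\sqrt\mu=\gamma+i\eta$, with $\eta\ge\gamma\ge0$, and let $p=\gamma+i\xi$. The symbol \eqref{factor} is continuous up to this line, so we may use the line in \eqref{contour}. By Plancherel's theorem,
\begin{align*}
2\pi\cA_\gamma(\mu)(v,v)=\int_\R\Big\{\int_0^\infty|\hat v_y|^2-(p^2+\mu)y^m|\hat v|^2\ud y+M(p,\mu)|\hat\tau_v|^2\Big\}\ud\xi .
\end{align*}
For the interior term, we compute
\begin{align*}
\sq(-p^2-\mu)=(\xi+\gamma)^2+(\eta-\gamma)(\eta+3\gamma)\ge(\xi+\gamma)^2+|\re\mu| .
\end{align*}
For the boundary term, $M=c_m(i(\xi-\eta))^\beta(2\gamma+i(\xi+\eta))^\beta$. Since $\beta\le\frac12$, we always have $\re M\ge0$. If $\xi\le\eta$, then $\im M\le0$, and so $\sq(M)\ge0$. If $\xi>\eta$, then
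\begin{align*}
-\sq(M)\le|M|\le c_m\big[(\xi-\eta)(\xi+\eta+2\gamma)\big]^\beta\le c_m|\xi+\gamma|^{2\beta}.
\end{align*}
By \eqref{sharptrace} at the frequency $\xi+\gamma$, the interior term absorbs this loss exactly. Hence $\sq(\cA_\gamma(\mu)(v,v))\ge|\re\mu|\|v\|^2$, and so $\sqrt2\,|\cB_\gamma(v,v)|\ge\theta\|v\|^2$.

On the other hand, $\re M\ge0$ and \eqref{Egamma} give $\|v\|_r^2\le\re\cB_\gamma(v,v)+Cr\|v\|^2$. Together, these yield $\|v\|_r^2\le C(1+r/\theta)|\cB_\gamma(v,v)|$. The Lax--Milgram lemma concludes the proof.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:order}]
By \eqref{reduced}, $v=\cA^{-1}(\iota^*f^++Sf^-)$. This function is meromorphic in $\cV$ and entire in $\cH^+$, so it is entire in $\cV$. The factor $\iota^*f^++Sf^-$ is $O(e^{C|\lambda|^{1/2}})$ by Lemma \ref{lem:ops}.

We will twice use the following fact. Let $d$ be holomorphic near the disc $|\lambda-\lambda_0|\le2R$. Then
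\begin{align}\label{mean}
\left.\begin{aligned}&|d|\max\{1,\|v\|_1\}\le e^\Psi\text{ on this disc}\\&|d(\lambda_0)|\ge e^{-\Psi}\end{aligned}\right\}\ \Longrightarrow\ \|v\|_1\le e^{6\Psi}\text{ for }|\lambda-\lambda_0|\le R .
\end{align}
Indeed, $\log^+\|v\|_1\le\Psi-\log|d|$, and the mean of the right-hand side over the boundary circle is at most $2\Psi$. Since $\log^+\|v\|_1$ is subharmonic, Poisson's inequality gives \eqref{mean}.

\vspace{1mm}
\noindent\textit{Step 1: First bounds.} Apply \eqref{mean} to $d_r$, with $\lambda_0=-r$ and $R=2r$. By \eqref{detbound}, $v$ is of exponential type. Next, Lemma \ref{lem:half} with $\mu=\lambda$, and its complex conjugate, give
\begin{align}\label{left}
\|v(\lambda)\|_1\le Ce^{C|\lambda|^{1/2}},\qquad\re\lambda\le-1 .
\end{align}

\noindent\textit{Step 2: A local determinant.} Fix a small $\delta>0$, and let $r$ be large depending on $\delta$. Constants written $C$ are independent of $\delta$. Define
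\begin{align*}
\lambda_0:=(i-\delta)r,\qquad\mathbb D:=\{|\lambda-\lambda_0|\le4\delta r\},\qquad\mu:=i(1-8\delta)r,\qquad\gamma:=\re\sqrt\mu .
\end{align*}
On $\mathbb D$ we have $\sq(\mu-\lambda)\ge\delta r$. By Lemma \ref{lem:half}, $\cB(\lambda)=\cE-\lambda\cJ+\cM(\mu)$ satisfies $\|\cB_\gamma(\lambda)^{-1}\|\le C/\delta$. Consider the holomorphic function
\begin{align*}
d(\lambda):=\det\big(\cA(\lambda)\cB(\lambda)^{-1}\big)=\det\big(I+(\cM(\lambda)-\cM(\mu))\cB(\lambda)^{-1}\big).
\end{align*}

For $\lambda\in\mathbb D$ we have $|\sqrt\lambda-\sqrt\mu|<R_1:=C\delta k$. In \eqref{contour} we take the line $\re p=\gamma$, with its part in $\{|p-\sqrt\mu|\le R_1\}$ replaced by the right half of the boundary circle. This contour passes to the right of the cuts in \eqref{factor}, for both $\lambda$ and $\mu$. On its straight part, $|M(p,\lambda)-M(p,\mu)|\le C\varpi_r$, by \eqref{factor} and \eqref{high}.

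We multiply the integrand by $C/\delta$. We then apply Lemma \ref{lem:mult} to the straight part, and Lemma \ref{lem:arc} to the half circle with $R=h=R_1$ and $D=C\log r$. This gives
\begin{align*}
\sL\big((\cM_\gamma(\lambda)-\cM_\gamma(\mu))\cB_\gamma(\lambda)^{-1}\big)\le C_\delta k+C(\delta k+\log r)^2 .
\end{align*}
Hence, by \eqref{detineq},
\begin{align}\label{dupper}
|d|\max\{1,\|v\|_1\}\le\exp(C\delta^2r+C_\delta k)\qquad\text{on }\mathbb D .
\end{align}

\noindent\textit{Step 3: The value at the center.} We now use the weight $\gamma_0:=\re\sqrt{\lambda_0}$. Since $\gamma_0^2\ge(1-\delta)r/2\ge\gamma^2$, the line $\re p=\gamma_0$ is admissible in \eqref{contour} for both $\lambda_0$ and $\mu$. So Lemma \ref{lem:mult} gives $\|\cM_{\gamma_0}(\lambda_0)-\cM_{\gamma_0}(\mu)\|_{S_1}\le Ck$. Also $\|\cA_{\gamma_0}(\lambda_0)^{-1}\|\le C/\delta$, by Lemma \ref{lem:half} with both parameters equal to $\lambda_0$. Therefore
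\begin{align}\label{dlower}
|d(\lambda_0)|^{-1}=\big|\det\big(I-(\cM(\lambda_0)-\cM(\mu))\cA(\lambda_0)^{-1}\big)\big|\le e^{C_\delta k}.
\end{align}

\noindent\textit{Step 4: The type is zero.} We apply \eqref{mean}, \eqref{dupper} and \eqref{dlower} at the point $\lambda_0+2\delta r=(\delta+i)r$. The same argument applies in the lower half-plane. Absorbing $C_\delta k$ into $\delta^2r+C_\delta$, we find
\begin{align*}
\|v(\lambda)\|_1\le C_\delta e^{C\delta\re\lambda}\qquad\text{on the rays }\lambda=(\delta\pm i)r,\quad r\ge0 .
\end{align*}
The sector between these rays has opening less than $\pi$, and $v$ is of exponential type. By the Phragm\'en--Lindel\"of principle, the bound holds inside the sector. Since $\delta$ is arbitrary, $\|v(\lambda)\|_1\le C_\eps e^{\eps\lambda}$ for $\lambda\ge0$ and every $\eps>0$.

\vspace{1mm}
\noindent\textit{Step 5: Conclusion.} By \eqref{left}, the function $V(\lambda):=v(\lambda)e^{-C'\sqrt{\lambda+2}}$ is bounded on the line $\re\lambda=-1$ for large $C'$. By Step 4 and the Phragm\'en--Lindel\"of principle in two quadrants, $Ve^{-\eps(\lambda+1)}$ is bounded in $\re\lambda\ge-1$. It is then bounded there by the supremum of $\|V\|_1$ on the line. We let $\eps\to0$ and combine the result with \eqref{left}.
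\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:rigid}]
\textit{Step 1: The elliptic region.} By Lemma \ref{lem:order}, the function $\omega\mapsto v(-\omega^2)$ is entire of exponential type. For real $\omega$ it grows at most polynomially, by \eqref{coercive} and Lemma \ref{lem:ops}. By the Paley--Wiener--Schwartz theorem, it is the Fourier transform of an $\cH^+$-valued distribution $U(t)$ with compact support in $t$. This distribution satisfies
\begin{align*}
-y^m(\p_x^2+\p_t^2)U-\p_y^2U=y^mf^+\delta(t)\qquad\text{in }\Omega^+\times\R .
\end{align*}
The operator is elliptic with analytic coefficients in $y>0$, so $U$ is real analytic for $t\ne0$. It vanishes for large $|t|$, and hence for all $t\neq0$. Therefore $v(\lambda)$ is a polynomial in $\lambda$. If it were nonzero, the highest power of $\lambda$ in $(T-\lambda y^m)v=y^mf^+$ could not cancel. So $v\equiv0$ and $f^+=0$.

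\vspace{1mm}
\noindent\textit{Step 2: The hyperbolic region.} Now $u(\lambda)=(0,G(\lambda)f^-)$ for every $\lambda$, and \eqref{reduced} holds for every $\lambda$ by continuity. By Lemma \ref{lem:ops}, $u$ has order at most $\frac12$ and is bounded for $\lambda\le0$.

To bound it for $\lambda\ge0$, we use $y$ as time. Fix $g\in C_c^\infty(\Omega^-)$. Let $\varphi^-$ solve $(T-\lambda|y|^m)\varphi^-=|y|^mg$ in $y<0$ and vanish below the support of $g$. Its Fourier transform in $x$ satisfies
\begin{align*}
\p_s^2\hat\varphi+(\xi^2+\lambda)s^m\hat\varphi=-s^m\hat g .
\end{align*}
The energy $e=|\p_s\hat\varphi|^2+(\xi^2+\lambda)s^m|\hat\varphi|^2$ vanishes for large $s$ and obeys $\p_se\ge-2s^m|\hat g|\sqrt e$. Hence $\sqrt e\le\int_0^\infty s^m|\hat g|\ud s$. It follows that $\varphi^-\in C^2(\overline{\Omega^-})$, with $\|\varphi^-\|\le C_g$ uniformly in $\lambda\ge0$.

By finite speed of propagation, $\varphi^-$ vanishes near $\overline{AC}\cup\overline{BC}$. Its trace lies in $C_c^\infty(0,1)$, so it extends to a test function. As $u^+=f^+=0$, identity \eqref{weak} becomes $\langle u(\lambda),g\rangle=\langle f^-,\varphi^-\rangle$.

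Thus $\langle u(\lambda),g\rangle$ is entire of order at most $\frac12$ and bounded on $\R$. By the Phragm\'en--Lindel\"of principle and Liouville's theorem, it is constant. So $u$ does not depend on $\lambda$. Since $(\bT-\lambda)u=f$ for every $\lambda$, we conclude that $u=0$ and $f=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:complete}]
Lemma \ref{lem:half} with $\mu=\lambda$, and complex conjugation, exclude eigenvalues with $\re\lambda<0$. Let $f\in\cH$ be orthogonal to all root functions. The principal part of $R$ at each pole takes values in the corresponding root space, so $R(\bar\lambda)^*f$ is entire. By \eqref{adjoint}, Proposition \ref{prop:rigid} applies to the mirror image of $f$ in the mirror image of $\Omega$. Hence $f=0$.
\end{proof}

\end{document}
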